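\documentclass[letterpaper,onecolumn,10pt]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{framed,color}
\definecolor{shadecolor}{rgb}{0.9,0.9,0.9}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Outlast}{\textsc{Outlast}}

\begin{document}

\title{Outlast: Optimal Medium Access despite\\
Adversarial Arrivals and Reactive Jamming}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A reactive jammer destroys more than the time steps it jams: it can block
the transmissions that would succeed and leave open only the steps that are
lost anyway. This article determines the size of this additional loss. We
consider a shared channel on which anonymous nodes arrive at adversarial
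times, each with one packet, and an adversary that sees all transmissions
of a step before it decides whether to jam. We present the medium access
(MAC) protocol \Outlast, which needs no parameters, no global clock and no
control messages. If $N$ nodes arrive and $J$ steps are jammed, it wastes
$O(N+N^{2/3}J^{1/3})$ of the non-jammed steps in expectation. For $J\ge N$
we prove a matching lower bound for all protocols. The previous guarantee
in this setting was $O(N+J)$, which ensures no throughput at all under
heavy jamming. As a consequence, against an adversary that may jam a
$(1-\eps)$-fraction of the time, the largest sustainable arrival rate is
$\Theta(\eps^{3/2})$ and the optimal competitive throughput is
$\Theta(\sqrt{\eps})$. One protocol attains both for every $\eps$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Randomized medium access pays for its simplicity with idle steps and
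collisions. Ordinarily this is a constant-factor overhead. Against a jammer
that listens before it acts, it can be fatal. Suppose that the jammer has
to be silent for an $\eps$-fraction of the time. If the protocol loses
somewhat more than an $\eps$-fraction of the steps on its own, the jammer
can rest in exactly these steps and block all others, and no packet is ever
delivered.

Earlier work copes with this difficulty by restricting the adversary. One
line of research tolerates any constant jamming rate, but it assumes a
fixed set of nodes and a jammer that cannot tell a lone transmission from a
collision. Another allows arbitrary arrivals and a jammer with full
information, but guarantees throughput only at low jamming rates. This
leaves a basic question open: how much traffic can a channel carry when the
arrivals are adversarial, the jammer is fully reactive, and almost all of
the time can be jammed?

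This article answers the question up to constant factors. We present a MAC
protocol, \Outlast, whose loss grows only with the cube root of the number
of jammed steps, and we show that no protocol does better. The nodes need
no estimate of the network size, the jamming rate, or the length of the
jamming bursts.

\subsection{Related Work}

Awerbuch, Richa and Scheideler~\cite{ars08} introduced competitive
throughput under an adaptive adversary that jams a $(1-\eps)$-fraction of
every window of at least $T$ steps. Our starting point is the
\textsc{AntiJam} protocol of Richa, Scheideler, Schmid and
Zhang~\cite{antijam}, which extends this work to a reactive jammer that
senses whether anyone is transmitting. For $n$ permanently backlogged
nodes, \textsc{AntiJam} is $e^{-\Theta(1/\eps^2)}$-competitive, provided
that the nodes share a parameter $\gamma=O(1/(\log T+\log\log n))$. The
approach has also been applied to multi-hop networks~\cite{jade} and to
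leader election~\cite{select}. Klonowski and Paj\k{a}k~\cite{kp15} elect a
leader under adaptive jamming without knowing any parameter.

For adversarial arrivals, Bender, Fineman, Gilbert and Young~\cite{bfgy16}
obtain constant throughput in the presence of jamming. Chang, Jin and
Pettie~\cite{cjp19} come arbitrarily close to utilization $1/e$ with a
multiplicative update rule. Bender, Fineman, Gilbert, Kuszmaul and
Young~\cite{bfgky24} achieve constant throughput with few channel accesses,
and their throughput bound also covers reactive jamming. In these results
the number of wasted steps is $O(N+J)$ for $N$ arrivals and $J$ jammed
steps. Such a bound allows the waste to absorb all non-jammed steps once
the jamming rate is close to $1$. Without collision detection, constant
throughput is impossible even at a small constant jamming
rate~\cite{bkkp20,cjz21}. Costs that are sublinear in the jammer's budget
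are known for a different measure, the energy of broadcast~\cite{gkppsy14}.
See~\cite{survey} for a survey.

We build on several known ideas. From~\cite{ars08,antijam} we take the
principle that an idle step can be trusted because a jammer cannot forge
it, as well as the multiplicative adjustment of probabilities. Our counters
are those of the stack form of the tree algorithm of
Capetanakis~\cite{cap79} and Tsybakov and Mikhailov~\cite{tm78}, which
Vvedenskaya and Tsybakov~\cite{vt83} analyzed under random channel errors.
Trading idle steps against expensive collisions is the subject
of~\cite{bcy24}, where the cost of a collision is part of the model. Our
lower bound reveals some nodes to the protocol for free, in the spirit of
Molle's genie argument~\cite{molle82}.

\subsection{Model}\label{sec:model}

Time is divided into steps. At the start of each step, an adversary may
inject any number of nodes, each holding one packet. All nodes run the same
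protocol with private coins. They have no identifiers and know nothing
about the time before their arrival. In each step a node either transmits
its packet or listens.

A step is \emph{idle} if it is not jammed and nobody transmits, and
\emph{successful} if it is not jammed and exactly one node transmits. We
call both kinds of steps \emph{clean}. All other steps are \emph{busy}, and
a non-jammed busy step is a \emph{collision}. A listener learns whether the
step is idle, successful or busy, but cannot distinguish a collision from
jamming. As in~\cite{bfgy16,cjp19,bfgky24}, a sender learns whether it has
succeeded, and if so, it leaves. Hence every node that is present knows the
outcome of the step. The model of~\cite{antijam}, where senders get no
feedback, is treated in Corollary~\ref{cor:backlog}.

The adversary is \emph{adaptive} and \emph{fully reactive}. It decides
whether to jam a step after seeing all coins flipped so far, including
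those of the current step. Only future coins are hidden from it. Following
\cite{ars08}, we call it \emph{$(T,1-\eps)$-bounded} if every window of
$w\ge T$ consecutive steps contains at most $(1-\eps)w$ jammed steps.

A step is \emph{active} if some node is present. An active step is
\emph{wasted} if it is idle or a collision. For the first $t$ steps, let
$N_t$ be the number of arrivals, and let $J_t$, $S_t$ and $W_t$ be the
numbers of active steps that are jammed, successful and wasted,
respectively. Let $U_t=S_t+W_t$ count the active steps that are not jammed.
The \emph{competitive throughput} compares $\E[S_t]$ with $\E[U_t]$.

\subsection{Our Contributions}

Our main result is a tight bound on the waste that jamming can cause.

\begin{theorem}\label{th:main}
Against every adversary that injects at most $N$ nodes and jams at most $J$
steps, \Outlast{} wastes $O(N+N^{2/3}J^{1/3})$ steps in expectation.
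Conversely, for all $J\ge N\ge2$ and every protocol, some such adversary
causes an expected waste of $\Omega(N^{2/3}J^{1/3})$.
\end{theorem}

Thus all packets are delivered within $J+O(N+N^{2/3}J^{1/3})$ active steps
in expectation, and for $J\gg N$ a jammed step costs only $1+o(1)$ steps.
For adversaries with a bounded jamming rate we obtain the following.

\begin{theorem}\label{th:rate}
There are constants $c_0,c_1>0$ such that the following holds for all
$0<\eps<1$ and $T\ge1$.
\begin{enumerate}
\item Let a $(T,1-\eps)$-bounded adversary inject at most
$c_0\eps^{3/2}w+\Delta$ nodes in every window of $w$ steps. Under \Outlast,
whenever nodes arrive in an empty system, the expected time until it is
empty again is $O(T/\eps+\Delta/\eps^{3/2})$.
\item Let a $(T,1-\eps)$-bounded adversary keep between $1$ and $n$ nodes
in the system at all times. Then \Outlast{} achieves
$\E[S_t]\ge c_0\sqrt{\eps}\,\E[U_t]-n$ for all $t\ge T$.
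\item Let nodes arrive in pairs, at times that may depend on the outcomes
of earlier steps. For every protocol and every $t\ge T$ with
$\ln t\le\eps^2T$, there is a $(T,1-\eps)$-bounded jammer under which
$\E[S_t-N_t/2]\le c_1\eps^{3/2}t+1$.
\end{enumerate}
\end{theorem}

Part 3 shows that the first two parts are optimal for large $T$. If pairs
arrive at regular intervals with a total rate of at least $4c_1\eps^{3/2}$,
the expected backlog is linear in $t$, for horizons $t$ up to
$e^{\eps^2T}$. If a new pair arrives whenever the system is empty, then
$N_t\le S_t+2$, so $\E[S_t]\le2c_1\eps^{3/2}t+4$ although $U_t\ge\eps t$.

Both lower bounds hold even if the nodes know all parameters, share a clock
and random bits, and attach arbitrary data to their packets. They do use
the adversary's full knowledge of the current step. The upper bounds
apply, in particular, to the weaker jammer of~\cite{antijam}.

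If the set of nodes is fixed, the price of jamming has to be paid only
once. This removes the parameter $\gamma$ from the result
of~\cite{antijam} and raises the competitive throughput to $1-o(1)$.

\begin{corollary}\label{cor:backlog}
Suppose that $n$ permanently backlogged nodes start together and that
senders get no feedback. There is a protocol without parameters for which
$\E[W_t]=O(n+n^{2/3}t^{1/3})$ against every fully reactive jammer. Against
a $(T,1-\eps)$-bounded one, it is $(1-\delta)$-competitive in expectation
after $O(T+n/(\delta\eps)^{3/2})$ steps, for every $0<\delta<1$.
\end{corollary}

The protocol in the corollary ends up giving the channel to one node.
Unlike \textsc{AntiJam}, it makes no attempt at fairness.

\subsection{Article Organization}

Section~\ref{sec:protocol} describes \Outlast, and
Section~\ref{sec:analysis} proves the upper bounds. The lower bounds follow
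in Section~\ref{sec:lower}. Section~\ref{sec:conclusion} lists the
questions that remain open.

\section{The \Outlast{} MAC Protocol}\label{sec:protocol}

To defeat a reactive jammer, a single node has to be transmitting almost
all of the time. The difficulty is that a node whose transmissions keep
failing cannot know whether it is alone.

Consider first a fixed parameter $k$. The nodes keep their cumulative
probability of entering the channel at about $1/k$, so that about $k$ idle
steps are spent per packet. A node that has entered transmits for $k^2$
steps in a row. If all of these fail, it suspects a competitor and performs
one split of the stack algorithm, which later costs one more idle step. A
node meets a competitor with probability $O(1/k)$, and such a meeting
wastes $O(k^2)$ steps. The jammer can fake a competitor, but only at a price
of $k^2$ jammed steps. The waste is therefore $O(kN+J/k^2)$, and the best
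choice is $k=(J/N)^{1/3}$.

The nodes know neither $N$ nor $J$, and nodes of different ages would
estimate them differently. We therefore run many copies of this scheme,
called \emph{lanes}, and use a common schedule to assign each step to
exactly one lane. The schedule is a function of the outcomes of the earlier
active steps; inactive steps are ignored throughout. It has three
ingredients.

\emph{Bands.} Let $A_0=0$ and $A_b=4^{2^b}$ for $b\ge1$. Let $a$ be the
number of consecutive busy steps immediately before the current step. The
step belongs to \emph{band} $b$ if $A_b\le a<A_{b+1}$.

\emph{Rounds.} List the steps of band $b$ in order, and cut the list after
every clean step. The pieces are the \emph{rounds} of band $b$. Steps of
other bands may occur between the steps of a round. The \emph{gap} of a
round is the number of its busy steps.

\emph{Levels.} Each round of band $b$ has an integer \emph{level} in
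$[2^b,5\cdot2^b]$. The first round has level $2^b$. A round of level $j$
and gap $g$ is followed by a round of level
\begin{equation}\label{eq:level}
 \max\{j-1,\ \varphi_b(g)\},\qquad\text{where}\quad
 \varphi_b(g)=\min\bigl\{5\cdot2^b,\ \max\{2^b,\lfloor\log_4g\rfloor+2\}\bigr\}
\end{equation}
and $\varphi_b(0)=2^b$.

The \emph{lane} $(b,j)$ consists of the rounds of band $b$ with level $j$,
and its parameter is $k=2^j$. A completed round of this lane is \emph{long}
if its gap is at least $k^2$, and \emph{short} otherwise.

The levels search for the right value of $k$. The bands bound the memory of
this search, so that a newcomer can catch up with it. A node \emph{joins}
band $b$ once it has observed one clean step and after that
$4\cdot2^b+1$ clean steps of band $b$.

\begin{claim}\label{cl:join}
A node that has joined band $b$ knows which steps belong to this band,
where its rounds begin, and what their levels are. At most $4\cdot2^b+2$
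rounds of band $b$ begin while a given node is present but has not joined.
\end{claim}
\begin{proof}
After one clean step the node knows the band of every step. The next clean
step of band $b$ marks the end of a round, and the node then observes
$m=4\cdot2^b$ complete rounds, with gaps $g_1,\dots,g_m$. Let $j$ be the
unknown level of the first of them. By~\eqref{eq:level}, the level of the
round after the last of them is
\[
 \max\Bigl\{j-m,\ \max_{1\le i\le m}\bigl(\varphi_b(g_i)-(m-i)\bigr)\Bigr\}.
\]
This does not depend on $j$, because $j-m\le2^b\le\varphi_b(g_m)$. For the
second statement, note that every round ends with a clean step of band $b$,
and a node that has observed $m+2$ such steps has joined.
\end{proof}

The protocol can now be stated. A node listens whenever it is not told to
transmit.

\begin{shaded}
For each lane of each band that it has joined, node $v$ keeps a
\emph{counter} $c_v$, a number of \emph{trials} $h_v$ and a \emph{debt}
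$d_v$, all initially $0$. Initially $v$ is not a \emph{member} of the lane.
In each round of the lane, with $k$ the parameter of the lane, $v$ does the
following.
\begin{enumerate}
\item If $v$ is not a member and $c_v=0$ at the start of the round, then
$v$ makes a \emph{trial}. It sets $h_v:=h_v+1$, and with probability
\[
 p_v=\frac{\min\{h_v,k\}^2}{k^3}\cdot2^{-d_v/k}
\]
it \emph{enters}, that is, becomes a member for good. Otherwise it sets
$c_v:=1$. In both cases it then sets $d_v:=\max\{d_v-1,0\}$.
\item If $v$ is now a member with $c_v=0$, it is a \emph{sender} of this
round. It draws a fair bit $x_v$ and transmits in each of the first $k^2$
steps of the round, unless it has left.
\item If the round ends and is short, $v$ sets $c_v:=c_v-1$. If it is long,
$v$ sets $c_v:=x_v$ if it was a sender, and $c_v:=c_v+1$ otherwise.
\end{enumerate}
Whenever $v$ hears a successful step, in any band, it increases its debt in
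each of its lanes by the parameter of that lane.
\end{shaded}

Thus $p_v\le1/k$ at all times, every success halves $p_v$, and $k$ trials
undo one halving. The factor $\min\{h_v,k\}^2$ makes a node cautious in
lanes that it has rarely seen.

\section{Analysis}\label{sec:analysis}

All upper bounds will be derived from the following more precise statement.

\begin{theorem}\label{th:tech}
There is a constant $C\ge1$ such that, for every adversary, every bounded
stopping time $\tau$ and every $\lambda\ge1$, \Outlast{} satisfies
\[
 \E[W_\tau]\le C\Bigl(\lambda\,\E[N_\tau]+\frac{\E[J_\tau]}{\lambda^2}\Bigr).
\]
\end{theorem}

From now on, all counts refer to the active steps up to $\tau$. We drop the
index $\tau$, write a bar for expectations, and assume $\bar N<\infty$. Let
$K$ be the number of clean steps, $M$ the number of collisions, and $X=J+M$
the number of busy steps. Then $W\le K+M$. For a lane $L$, let $k_L$ be its
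parameter and $V_L$ the number of its rounds that have begun.

We first record two simple facts and show that rounds with a large
parameter are rare unless there are many busy steps. We then bound $K$ and
$M$ separately, each by $O(\lambda\bar N+\bar X/\lambda^2)$ in expectation.
For large $\lambda$, the contribution of $M$ to $X$ can be absorbed, which
gives the theorem.

A level $j$ occurs in band $b$ only if $j/5\le2^b\le j$, hence in at most
three bands. Summing geometric series gives our first fact.

\begin{fact}\label{fa:sums}
For every $\lambda\ge1$, we have $\sum_{L:\,k_L<\lambda}k_L\le6\lambda$ and
$\sum_{L:\,k_L\ge\lambda}1/k_L\le6/\lambda$.
\end{fact}

\begin{fact}\label{fa:order}
In every lane the following holds.
\begin{enumerate}
\item By the end of a short round all of its senders have left. In
particular, counters are never negative.
\item If $v$ makes a trial without entering, and some other node $u$ is a
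sender of that round, then $v$ makes no further trial in this lane while
$u$ is present.
\end{enumerate}
\end{fact}
\begin{proof}
A short round has a clean step among its first $k^2$ steps. Every sender
that is still present transmits in this step, so there is at most one, and
it succeeds. For the second statement, we have $c_u=0<c_v$ after the trial.
A long round increases $c_v$ by $1$ and $c_u$ by at most $1$. A short round
decreases both by $1$, unless $u$ has left. So $c_v>c_u\ge0$ as long as $u$
is present.
\end{proof}

Cut the sequence of all active steps after every clean step, and call the
pieces \emph{stretches}. There are at most $K+1$ of them.

\begin{lemma}\label{lem:rare}
In every execution, $\sum_{L:\,k_L>2}k_L^2V_L\le24X$.
\end{lemma}
\begin{proof}
Consider first the rounds of the lowest level $2^b$ in the bands $b\ge1$.
For these, $k^2=A_b$. A round of band $b$ begins in a step that is preceded
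by exactly $A_b$ busy steps of its stretch. So a stretch with $y$ busy
steps contains at most one such beginning for each $b$, and only if
$A_b\le y$. Its contribution is at most $\sum_{b:\,A_b\le y}A_b\le2y$, for
a total of at most $2X$. The lowest level of band $0$ has $k=2$ and is not
counted.

Now consider a round of band $b$ with level $j>2^b$. By~\eqref{eq:level}
and induction, there is an $i\ge0$ such that $j=\varphi_b(g)-i$, where $g$
is the gap of the round $i+1$ positions earlier in the band. Charge
$k^2=4^j$ to that earlier round. Since $\varphi_b(g)>2^b$, we have
$4^{\varphi_b(g)}\le16g$. A round with gap $g$ is therefore charged at most
$16g\sum_{i\ge0}4^{-i}\le22g$, for a total of at most $22X$.
\end{proof}

We turn to the clean steps. The main point is that the idle steps created
by splits, whether real or faked, are outweighed by those that the nodes
spend on waiting to enter.

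\begin{lemma}\label{lem:clean}
For every $\lambda>2$, $\bar K=O(\lambda\bar N+\bar X/\lambda^2)$. This
remains true if the adversary may remove nodes at any time.
\end{lemma}
\begin{proof}
Nothing in this proof depends on why a node leaves. For each lane we define
an integer $Z$, the height of its stack, which is initially $0$. If $Z=0$
when a round of the lane begins, we call the round \emph{basic} and set
$Z:=1$. At the end of a round, $Z$ increases by $1$ if the round is long
and decreases by $1$ if it is short. Clearly $Z\ge0$.

Between the rounds of the lane, every member has $c_v\le Z-1$ and every
other joined node has $c_v\le Z$. Indeed, these inequalities hold when a
node joins. They survive the trials, because $Z\ge1$ at that point. At the
end of a round, no counter grows by more than $Z$ does. Consequently, when
a basic round begins, the lane has no members, and every present node that
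has joined the band makes a trial.

Let $B_L$ be the number of basic rounds of lane $L$, and let
$B=\sum_LB_L$.

\begin{claim}\label{cl:basic}
$\bar B_L\le6k_L\bar N$.
\end{claim}
\begin{proof}
Let $L=(b,j)$ and $k=k_L$. Let $D$ be the maximum of $\max\{d_v,k-h_v\}$
over all present nodes that have joined band $b$ and are not members of
$L$, with $D=0$ if there are none. We distinguish three kinds of basic
rounds, according to the state at their beginning.

First, it may be that no present node has joined. Some node is present,
since the step is active. By Claim~\ref{cl:join}, there are at most
$(4\cdot2^b+2)N\le3kN$ such rounds, where we use
$k\ge2^{2^b}\ge2\cdot2^b$.

Second, it may be that $D>0$. Then the trials of the round decrease $D$ by
at least $1$. The value $D$ increases only when a node joins or a step is
successful, and each time by at most $k$. So there are at most $2kN$ such
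rounds.

Third, it may be that $D=0$ and some present node has joined. This node
enters with probability $1/k$. Each node enters $L$ at most once, so the
expected number of such rounds is at most $k\bar N$.
\end{proof}

\begin{claim}\label{cl:balance}
In every execution, $K\le5B+O(1+\log(1+X))$.
\end{claim}
\begin{proof}
Fix a band $b$ that is used. Let $F_b$, $G_b$ and $B_b$ be the numbers of
its short, long and basic rounds. Let $G'_b$ be the number of its long
rounds at the two highest levels. Since $Z\ge0$ in every lane,
\[
 F_b\le G_b+B_b .
\]
By~\eqref{eq:level}, a short round lowers the level by at most $1$. A long
round never lowers it, and raises it by at least $2$ unless the round is
counted in $G'_b$. The level stays in an interval of length $4\cdot2^b$, so
\[
 2(G_b-G'_b)-F_b\le4\cdot2^b .
\]
Together these give $G_b\le B_b+2G'_b+4\cdot2^b$. The number of clean steps
in band $b$ is therefore
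\[
 F_b+G_b\le2G_b+B_b\le3B_b+4G'_b+8\cdot2^b .
\]

A round counted in $G'_b$ has at least $4^{5\cdot2^b-1}$ steps. A stretch
has at most $A_{b+1}=4^{2\cdot2^b}$ steps in band $b$. Hence
\[
 \sum_bG'_b\le(K+1)\sum_{b\ge0}4^{1-3\cdot2^b}\le\frac{K+1}{15}.
\]
A band $b\ge1$ is used only if $A_b\le X$, so the sum of $2^b$ over the
used bands is $O(1+\log(1+X))$. Summing over these bands gives
$K\le3B+\frac4{15}K+O(1+\log(1+X))$, and the claim follows.
\end{proof}

We apply Claim~\ref{cl:basic} to the lanes with $k_L<\lambda$. For the
others we use $B_L\le V_L\le k_L^2V_L/\lambda^2$. By Fact~\ref{fa:sums} and
Lemma~\ref{lem:rare},
\[
 \bar B\le36\lambda\bar N+24\bar X/\lambda^2 .
\]
If $N=0$, then $K=0$. Otherwise the last term of Claim~\ref{cl:balance} is
$O(1+X^{1/3})=O(\lambda N+X/\lambda^2)$, because
$X^{1/3}\le\lambda+X/\lambda^2$. This completes the proof of
Lemma~\ref{lem:clean}.
\end{proof}

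It remains to bound the collisions. A single encounter of two nodes in a
lane with a large parameter is expensive, so we have to show that such
encounters are sufficiently unlikely.

\begin{lemma}\label{lem:coll}
For every $\lambda\ge24$,
$\bar M\le288\lambda\bar N+14400\,\bar X/\lambda^2$.
\end{lemma}
\begin{proof}
Fix a lane $L$ with parameter $k$. An entry of a node $v$ is a \emph{clash}
if the round in which $v$ enters has a sender other than $v$. Let $Q$ be
the expected number of clashes in $L$; note that $Q\le\bar N$. Let $M_L$ be
the number of collisions in $L$.

\begin{claim}\label{cl:split}
$\bar M_L\le2k^2Q$.
\end{claim}
\begin{proof}
Call a round \emph{crowded} if it has at least two senders. Only crowded
rounds contain collisions, and each contains at most $k^2$. Call a crowded
round \emph{separating} if the bits $x_v$ of its senders are not all equal.
A crowded round is separating with conditional probability at least $1/2$.
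It therefore suffices to show that there are at most as many separating
rounds as clashes.

Let $\Phi\ge0$ be the number of present members minus the number of
distinct counter values among them. It increases only through entries, and
in each round by at most the number of clashes. Consider a separating
round. If one of its senders leaves during the round, the first such
departure lowers $\Phi$. If none leaves and the round is completed, then it
is long, its senders receive two different counter values, and $\Phi$ drops
as well. Otherwise the round is still in progress at time $\tau$, and
$\Phi\ge1$ at that time. This accounts for every separating round.
\end{proof}

For a node $v$, let $P_{v,i}$ be the value of $p_v$ in its $i$-th trial in
$L$. Let $Y_{v,i}$ indicate that the round of this trial has a sender other
than $v$. Both are $0$ if there is no such trial by time $\tau$. Given the
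past, the coin of $v$ is independent of $Y_{v,i}$, so
\[
 Q=\E\sum_{v,i}P_{v,i}Y_{v,i}.
\]
Similarly, $\Pi=\E\sum_{v,i}P_{v,i}$ is the expected number of entries, and
thus $\Pi\le\bar N$.

\begin{claim}\label{cl:halve}
For every $1\le\mu\le k$, $Q\le6\bar N\mu^2/k^3+6\Pi/\mu$.
\end{claim}
\begin{proof}
Fix $v$ and omit it from the notation. Let $m_i=\min\{i,k\}$ and
$\theta_i=(m_i/m_{i+1})^2\,2^{-1/k}$. We claim that in every execution
\begin{equation}\label{eq:halve}
 \theta_iP_{i+1}\le(1-Y_i/2)P_i .
\end{equation}
This is trivial if there is no trial $i+1$. Otherwise $v$ did not enter in
trial $i$. If $Y_i=1$, then by Fact~\ref{fa:order} another node has
succeeded between the two trials. So the debt used in trial $i+1$ exceeds
the debt used in trial $i$ by at least $kY_i-1$, which
gives~\eqref{eq:halve}.

Since $m_{i+1}-m_i\le1$, we have
$1-\theta_i\le2/m_{i+1}+1/k\le3/m_{i+1}$. Summing~\eqref{eq:halve} over $i$
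yields
\[
 \frac12\sum_iP_iY_i\le P_1+\sum_{i\ge2}(1-\theta_{i-1})P_i
 \le3\sum_i\frac{P_i}{m_i}.
\]
For $i\le\mu$ we have $P_i/m_i\le i/k^3$, and these terms add up to at most
$\mu^2/k^3$. For $i>\mu$ we have $m_i\ge\mu$. Now sum over $v$ and take
expectations.
\end{proof}

Choosing $\mu=k$ gives $Q\le12\bar N/k$. By Claim~\ref{cl:split}, every
lane satisfies
\begin{equation}\label{eq:low}
 \bar M_L\le24k\bar N .
\end{equation}
For lanes with a large parameter we need a second bound.

\begin{claim}\label{cl:entries}
If $k\ge\lambda$, then $\Pi\le25\bar V_L/\lambda+\lambda Q/12$.
\end{claim}
\begin{proof}
Condition on the past at the beginning of a round of $L$. Let $p=\sum_vp_v$
be the cumulative probability of the nodes that make a trial. Let $q_v$ be
the probability that the round has a sender other than $v$, so that
$q_v\ge1-e^{-(p-p_v)}$. Recall that $p_v\le1/k\le1/\lambda$. If
$p>25/\lambda$, then $q_v\ge1-e^{-24/\lambda}\ge12/\lambda$ for all these
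$v$. In either case,
\[
 p\le\frac{25}{\lambda}+\frac{\lambda}{12}\sum_vp_vq_v .
\]
Summing over the rounds and taking expectations proves the claim.
\end{proof}

For $k\ge\lambda$, Claim~\ref{cl:halve} with $\mu=\lambda$ and
Claim~\ref{cl:entries} give
$Q\le6\bar N\lambda^2/k^3+150\bar V_L/\lambda^2+Q/2$. By
Claim~\ref{cl:split},
\begin{equation}\label{eq:high}
 \bar M_L\le\frac{24\lambda^2\bar N}{k}+\frac{600\,k^2\bar V_L}{\lambda^2}.
\end{equation}
We sum~\eqref{eq:low} over the lanes with $k<\lambda$ and~\eqref{eq:high}
over the others. Fact~\ref{fa:sums} and Lemma~\ref{lem:rare} then complete
the proof of Lemma~\ref{lem:coll}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tech}]
It suffices to treat $\lambda\ge200$, since smaller values only affect the
constant. Then $14400/\lambda^2\le1/2$. We have $\bar X=\bar J+\bar M$, and
$\bar M$ is finite because $\tau$ is bounded. So Lemma~\ref{lem:coll} gives
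$\bar M=O(\lambda\bar N+\bar J/\lambda^2)$. Lemma~\ref{lem:clean} now gives
the same bound for $\bar K$, and $W\le K+M$.
\end{proof}

The upper bound of Theorem~\ref{th:main} follows by taking
$\lambda=\max\{1,(J/N)^{1/3}\}$ and $\tau=t$, and letting $t\to\infty$.

\begin{proof}[Proof of Theorem~\ref{th:rate}, parts 1 and 2]
Let $\lambda=2\sqrt{C/\eps}$. Then $C/\lambda^2=\eps/4$ and
$1+C\lambda=O(1/\sqrt\eps)$.

For part 1, an empty system carries no state, so we may start counting time
when the nodes arrive. Let $\tau$ be the first step after which the system
is empty, truncated at some $t$. Then $\tau\le N+W+J$. Moreover,
$J\le(1-\eps)\tau+T$ and $N\le c_0\eps^{3/2}\tau+\Delta$.
Theorem~\ref{th:tech} gives
\[
 \eps\,\E[\tau]\le T+(1+C\lambda)\bigl(c_0\eps^{3/2}\,\E[\tau]+\Delta\bigr)
 +\frac\eps4\,\E[\tau].
\]
For a sufficiently small $c_0$ we have
$(1+C\lambda)c_0\eps^{3/2}\le\eps/4$. Hence
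$\E[\tau]=O(T/\eps+\Delta/\eps^{3/2})$, uniformly in $t$.

For part 2, we have $N_t\le S_t+n$ and $J_t\le t\le U_t/\eps$. Therefore
$\E[U_t]\le(1+C\lambda)(\E[S_t]+n)+\E[U_t]/4$, which gives the statement.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:backlog}]
Every node runs \Outlast{} and regards each step in which it transmits as
busy. A node that receives a message never transmits again. Up to the first
success this is an ordinary execution of \Outlast, and afterwards only one
node ever transmits. So Theorem~\ref{th:tech} bounds the expected number of
collisions by $O(\lambda n+t/\lambda^2)$.

To count the idle steps, regard every successful step as jammed, and let
the adversary remove the other $n-1$ nodes at the first such step. This is
an execution covered by Lemma~\ref{lem:clean}, with $X\le t$, so the idle
steps obey the same bound. Now take $\lambda=\max\{3,(t/n)^{1/3}\}$. The
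last statement follows because $U_t\ge\eps t$ for $t\ge T$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

Both lower bounds come from the same jammer. If the cumulative probability
in a step is small, the jammer can afford to leave the step open now and
then, since few nodes will get through. If it is large, there is a fair
chance of a collision, which the jammer leaves open at no risk.

Fix a protocol and a number $0<\rho\le1/10$. Suppose that nodes arrive in
batches of at least two, at times determined by the outcomes of earlier
steps. The jammer classifies the nodes as \emph{hidden} or \emph{revealed},
and every node is hidden on arrival. It keeps a record $H$ of the arrivals,
the outcomes of all steps, the messages received, any shared coins, and the
identity and the coins so far of every revealed node. The record does not
say whether a busy step was jammed.

In step $s$, the arrivals and the shared coins of the step are first added
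to $H$. For a hidden node $v$, let $y_v$ be the conditional probability,
given $H$, that $v$ transmits. Let $p=\sum_vy_v$. The step is \emph{light}
if $p\le\rho$, and \emph{heavy} otherwise. The jammer acts as follows.

\begin{shaded}
Draw two independent bits $O_s$ and $O'_s$, each equal to $1$ with
probability $\rho^2$, and add them to $H$.
\begin{enumerate}
\item In a light step, \emph{mark} all hidden nodes that transmit. If
$O_s=1$, leave the step open and reveal the marked nodes. Otherwise jam it.
\item In a heavy step, mark each hidden node that transmits independently
with probability $\rho/p$. Jam the step unless at least two nodes are
marked. If $O'_s=1$, reveal the marked nodes.
\end{enumerate}
Afterwards, reveal every node that is the only hidden node left in its
batch.
\end{shaded}

Marks last for one step, and we count the coins used for marking a node
among the coins of that node. Let $I_s$ indicate that step $s$ is not
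jammed. Let $R_t$ be the number of nodes revealed because of a mark in the
first $t$ steps.

\begin{lemma}\label{lem:jammer}
A node can succeed only if it was revealed earlier or is revealed in the
same step because of a mark. Moreover, given $H$ at the start of step $s$,
we have $I_s=1$ with probability at least $\rho^2/5$, and the expected
value of $R_s-R_{s-1}$ is at most $\rho^3$.
\end{lemma}
\begin{proof}
Heavy steps are always busy, and so are light steps with $O_s=0$. In a
light step with $O_s=1$, all transmitting nodes are revealed. This proves
the first statement. It also shows that the outcome of a step is determined
by the other information that is added to $H$ in this step.

We claim that, given $H$, the coins of the hidden nodes are independent,
and identically distributed within each batch. We use induction on the
steps. Everything that a hidden node has observed is determined by $H$. So
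whether it transmits, and whether it is marked, is a function of $H$ and of
its own coins, and this function is the same throughout a batch. If the
marked nodes are revealed, each remaining hidden node is conditioned
separately on not being marked. If they are not revealed, nothing is
learned about the hidden nodes. Revealing the last node of a batch does not
affect the others. This proves the claim.

In every step the expected number of marked nodes is at most $\rho$, and
they are revealed with probability $\rho^2$. This gives the bound on
$R_s-R_{s-1}$. A light step is left open with probability $\rho^2$. In a
heavy step, the nodes are marked independently with probabilities
$z_v=\rho y_v/p$, which sum to $\rho$. Every hidden node shares its value
$z_v$ with another hidden node of its batch, so $z_v\le\rho/2$. The
probability that exactly two nodes are marked is thus at least
\[
 (1-\rho)\sum_{\{u,v\}}z_uz_v
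 =\frac{1-\rho}{2}\Bigl(\rho^2-\sum_vz_v^2\Bigr)
 \ge\frac{(1-\rho)\rho^2}{4}\ge\frac{\rho^2}{5}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{th:main}]
Inject all $N$ nodes in the first step, and run the jammer for $J$ steps
with $\rho=\frac1{10}(N/J)^{1/3}$. Let $\sigma\le J$ be the number of these
steps that begin with a hidden node. They form an initial segment and are
all active. By Lemma~\ref{lem:jammer}, in expectation at least
$\rho^2\E[\sigma]/5$ of them are not jammed. At most $R_\sigma$ of them are
successful, and $\E[R_\sigma]\le\rho^3\E[\sigma]$. So the expected waste is
at least $\rho^2\E[\sigma]/10$.

If $\sigma<J$, then $R_J\ge N-1\ge N/2$. By Markov's inequality this has
probability at most $2\rho^3J/N<1/2$. Hence $\E[\sigma]\ge J/2$, and the
expected waste is at least $\rho^2J/20=N^{2/3}J^{1/3}/2000$.
\end{proof}

For Theorem~\ref{th:rate} we also have to show that the open steps are
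spread evenly over time. The indicators $I_s$ are not determined by $H$ and
may be strongly correlated. The bits $O'_s$ provide a random sample of them
that is determined by $H$.

\begin{lemma}\label{lem:window}
Let $\rho^2=40\eps$. A fixed window of $w$ steps contains fewer than
$\eps w$ non-jammed steps with probability at most $2e^{-40\eps^2w}$.
\end{lemma}
\begin{proof}
Let $\mu=40\eps^2w$, and let $\Sigma$ be the sum of $I_sO'_s$ over the
window. The bit $O'_s$ is independent of $I_s$ and of everything that
happened before step $s$. We use this in two ways.

First, $I_sO'_s$ is determined by $H$ at the end of step $s$. Given $H$ at
the start of the step, it equals $1$ with probability at least $\rho^4/5$,
by Lemma~\ref{lem:jammer}. So $\Sigma$ stochastically dominates a binomial
variable with mean $\rho^4w/5=8\mu$. By the Chernoff bound, $\Sigma<4\mu$
has probability at most $e^{-\mu}$.

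Second, the bits $O'_s$ at the successive non-jammed steps of the window
are independent, and each equals $1$ with probability $\rho^2$. If there
are fewer than $\eps w$ such steps, then $\Sigma$ is at most the sum of the
first $\lfloor\eps w\rfloor$ bits of this sequence (extended by fresh bits
if necessary). This sum is binomial with mean at most $\mu$. By the
Chernoff bound, it reaches $4\mu$ with probability at most $e^{-\mu}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rate}, part 3]
Since $S_t\le t$, we may assume that $t\ge2$ and, by choosing $c_1$ large,
that $\eps\le1/4000$. Let $\rho^2=40\eps$. By Lemma~\ref{lem:jammer}, every
successful node has been revealed because of a mark or as the last node of
its pair. So under the above jammer, $S_t-N_t/2\le R_t$, and
$\E[R_t]\le\rho^3t$.

To enforce the budget, we switch the jammer off for good after step $t$, or
earlier if it is about to exceed $(1-\eps)w$ jammed steps in some window of
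$w\ge T$ steps within $[1,t]$. As $t\ge T$, the resulting jammer is
$(T,1-\eps)$-bounded. By Lemma~\ref{lem:window} and $\eps^2T\ge\ln t$, it
is switched off early with probability at most
$2t^2e^{-40\eps^2T}\le1/t$. In that event we use $S_t\le t$. Altogether,
$\E[S_t-N_t/2]\le(40\eps)^{3/2}t+1$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For $J\ge N$, a fully reactive jammer can force $\Theta(N^{2/3}J^{1/3})$
wasted steps on top of the $J$ steps that it jams, and no more. Hence a
channel that is available for only an $\eps$-fraction of the time can still
carry adversarial traffic at rate $\Theta(\eps^{3/2})$, without any
knowledge on the part of the nodes.

Several questions remain. Our lower bounds need a jammer that recognizes
collisions, and we do not know whether the exponent improves against one
that only senses whether somebody transmits. Our guarantees hold in
expectation, and we have not determined the tail of the waste. Finally,
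\Outlast{} listens or transmits in every step. It would be interesting to
reduce the listening as in~\cite{bfgky24}, and to extend the result to
multi-hop networks, where nodes no longer agree on which steps are idle.

\end{document}
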